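\documentclass[onecolumn,11pt,a4paper,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{\begin{equation}#1\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ceff}{c_\mathrm{eff}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\thf}{th}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact entanglement spectrum and entropy constant of Ising chains with a bond defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ground-state entanglement across a modified bond in the transverse Ising chain. For the infinite chain, at every non-critical field and every defect strength, we determine the whole entanglement spectrum through an explicit and exact quantization condition. For the finite critical chain, this leads to a lattice derivation of the effective central charge and to a formula for the additive constant in the entropy. The results also apply to hopping chains.
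\end{abstract}

\maketitle

\section{Introduction}

A single modified bond changes the entanglement of a critical free-fermion chain on all length scales. For an open chain of $2L$ sites with a bond of strength $t$ in the middle, the entropy of one half behaves as
\eq{S=\frac{\ceff(t)}{6}\ln L+k(t)+o(1).\label{law}}
The problem was raised by Levine \cite{Levine} and studied numerically for XX chains \cite{Peschel05} and transverse Ising (TI) chains \cite{ISL}. Eisler and Peschel \cite{EP}, motivated by a bosonic calculation \cite{SS}, obtained $\ceff$ from a conformal mapping of the two-dimensional Ising model. They found that a single-particle level $2u$ of the reduced density matrix is moved to $2\omega$, where
\eq{\ch u=s\ch\omega\label{EPrel}}
and $s$ is the transmission amplitude at the Fermi level. This was later extended to other defects \cite{EG}, to R\'enyi entropies \cite{PE12} and to conformal Ising interfaces \cite{BB}.

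For specially designed defects whose transmission is independent of the energy, (\ref{EPrel}) holds level by level \cite{CMV,PE12}. The simple bond is not of this type. There (\ref{EPrel}) gives only the leading density of the levels, which fixes neither their positions nor $k(t)$. Numerical results exist for the constant in a related geometry \cite{Peschel05}, and parity effects in it have been studied \cite{STHS}. In the continuum, form-factor expansions \cite{Jiang} and Fredholm determinants \cite{AFF} are available for cuts away from the defect. To our knowledge, however, the exact spectrum \cite{PKL,IJK} and the constant \cite{JK,FC} of the present chain have been found only in the homogeneous case.

In this paper we obtain both for arbitrary $t$, working on the lattice throughout. The first result is Eq.~(\ref{quant}), which determines every level of the infinite chain at any non-critical field. It contains (\ref{EPrel}) with $s$ replaced by the transmission amplitude at imaginary energy, integrated over all energies. The second result is Eq.~(\ref{kt}), which establishes (\ref{law}) and gives $k(t)$ as a single integral.

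Section 2 expresses the spectrum through two projectors. Section 3 turns this into a Riemann--Hilbert problem, which is solved in Section 4. The entropy is calculated near the critical point in Section 5 and for the finite critical chain in Section 6. Section 7 contains a discussion, and three technical steps are carried out in the appendices.

\section{Chain problem}

The Hamiltonian is
\eq{H=-\frac12\sum_n J_n\sigma^z_n\sigma^z_{n+1}-\frac h2\sum_n\sigma^x_n,}
with $h>0$, $J_0=t>0$ and all other $J_n=1$. The subsystem consists of the sites $n\ge1$. We treat the infinite chain with $h\ne1$, and the open chain $-L<n\le L$ with $h=1$. The defect is parametrized by
\eq{t=\ee^{-\delta}=\tan\frac\alpha2,\qquad s=\frac{2t}{1+t^2}=\frac1{\ch\delta}=\sin\alpha .}
The reduced density matrix is that of free fermions with levels $2\omega_0\le2\omega_1\le\dots$ \cite{PE09}, and
\eq{S=\sum_l f(d_l),\qquad d_l=\frac1{\ch\omega_l},\qquad f\Big(\frac1{\ch\omega}\Big)=\ln(2\ch\omega)-\omega\thf\omega .}
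In this notation the result of \cite{EP}, where the integral is expressed by dilogarithms, reads
\eq{a\equiv\frac{\ceff}6=\frac1{\pi^2}\int_0^\infty F(u)\,\dd u,\qquad F(u)=f\Big(\frac s{\ch u}\Big).\label{defa}}
We use (\ref{defa}) only as a definition. The input we do need is the spectrum of the homogeneous infinite chain \cite{PKL,IJK},
\eq{\omega_l=l\,\frac{\pi\mathsf K'}{\mathsf K}\quad(h<1),\qquad \omega_l=\Big(l+\frac12\Big)\frac{\pi\mathsf K'}{\mathsf K}\quad(h>1),\qquad l=0,1,\dots\label{hom}}
Here $\mathsf K,\mathsf K'$ are the complete elliptic integrals with modulus $\min(h,1/h)$. As usual, the zero mode for $h<1$ is counted with entropy $\ln2$, which corresponds to the spin-flip symmetric ground state.

In Majorana variables, $H$ is described by a Jacobi matrix with zero diagonal and off-diagonal elements $\dots,1,h,t,h,1,\dots$. The sign function of this matrix, restricted to the right half, has the eigenvalues $\pm\thf\omega_l$ \cite{PE09}. Let $A$ be the matrix of the right half, with off-diagonal elements $h,1,h,\dots$, and let $|1\rangle$ be its first basis vector. On vectors which are even or odd under reflection, the full matrix acts as
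\eq{A_\pm=A\pm t\,|1\rangle\langle1| .}
These matrices are invertible. In the infinite chain, zero lies in the gap, and a solution of $A_\pm\psi=0$ grows on one of the two sublattices. In the finite chain, $\det A_\pm=\det A\neq0$.

Let $P_\pm$ project on the positive spectrum of $A_\pm$. The restricted sign matrix is $P_++P_--1$. It anticommutes with $D=P_+-P_-$, and the squares of the two operators add up to one. Hence each $\omega_l>0$ corresponds to a pair of eigenvalues $\pm d_l$ of $D$. The resolvent formula for the sign function gives
\eq{D=-\frac t\pi\int_{-\infty}^\infty\dd y\,(A_+-iy)^{-1}|1\rangle\langle1|(A_--iy)^{-1},}
so $D$ is of trace class and analytic in $t$. Since $A_+\ge A_-$, it has no eigenvalue $-1$. The multiplicity of the eigenvalue $1$ is therefore $\Tr D$, which is an integer continuous in $t$. By (\ref{hom}), the infinite chain thus has exactly one zero mode for $h<1$ and none for $h>1$. The finite chain has none, since $D\to0$ as $t\to0$.

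A second representation follows with $\Pi=\mathrm{diag}(1,-1,1,\dots)$. One has $\Pi P_\pm\Pi=1-P_\mp$, so that $K_\pm=\pm P_\pm\Pi P_\pm$ satisfies $K_\pm^2=D^2P_\pm$. Moreover $A_\pm\Pi+\Pi A_\pm=\pm2t|1\rangle\langle1|$. In terms of the spectral measure $\rho_\pm$ of $A_\pm$ in the state $|1\rangle$, this means that
\eq{K_\pm(E,E')=\frac{2t}{E+E'}\qquad\text{on } L^2\big((0,\infty),\rho_\pm\big).\label{cauchy}}
This kernel is positive definite. The $d_l$ are the eigenvalues of $K_+$ and, apart from a zero mode, also those of $K_-$. In particular, the infinite chain has infinitely many levels, each of them finite and continuous in $t$. Relations of this kind between differences of projectors and Hankel operators are known from scattering theory \cite{Push}.

\section{Relation to a Riemann--Hilbert problem}

We now take the infinite chain and a level $\omega>0$, and use the normal form of two projectors \cite{Halmos}. There is a real unit vector $\mathbf u_1=P_+\mathbf u_1$ with $P_+P_-\mathbf u_1=\thf^2\!\omega\,\mathbf u_1$. Put
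\eq{\mathbf v_1=\coth\omega\,P_-\mathbf u_1,\qquad \mathbf u_2=\ch\omega\,\mathbf v_1-\sh\omega\,\mathbf u_1,\qquad \mathbf v_2=\sh\omega\,\mathbf v_1-\ch\omega\,\mathbf u_1 .}
Then $P_-\mathbf v_1=\mathbf v_1$ and $P_+\mathbf u_2=P_-\mathbf v_2=0$. The functions
\eq{U_j(z)=\langle1|(A_+-z)^{-1}\mathbf u_j\rangle,\qquad V_j(z)=\langle1|(A_--z)^{-1}\mathbf v_j\rangle}
are therefore holomorphic in the closed left half-plane for $j=1$ and in the closed right half-plane for $j=2$. They are real for real $z$, and at infinity they are holomorphic and vanish. None of them is identically zero, because $|1\rangle$ is cyclic.

The continued fraction for $m(z)=\langle1|(A-z)^{-1}|1\rangle$ gives
\eq{m+\frac1m=-2x,\qquad x=\frac{z^2+1-h^2}{2z}.\label{mx}}
Since $(1\pm tm)\langle1|(A_\pm-z)^{-1}=\langle1|(A-z)^{-1}$, one has on the imaginary axis
\eq{U_2=-\sh\omega\,U_1+\kappa\ch\omega\,V_1,\qquad V_2=-\kappa^{-1}\ch\omega\,U_1+\sh\omega\,V_1,\qquad\kappa=\frac{1-tm}{1+tm}.\label{RH}}

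This matrix problem can be reduced to a scalar one, in the spirit of the Khrapkov--Daniele factorization \cite{KD}. We introduce
\eq{\beta=\sh\delta\coth\omega,\qquad p^2=\ch^2\delta-\beta^2=1-\frac{\sh^2\delta}{\sh^2\omega},\label{defp}}
and the polynomials
\eq{b_\pm=2z(\ch\delta\pm x),\qquad Q=4z^2(x^2-p^2)=4z^2\beta^2-b_+b_- .}
For the moment we assume $t\neq1$ and
\eq{p^2>\max(0,1-h^2),\label{range}}
and take $p>0$. Then $Q$ has four simple real zeros $\pm e_1,\pm e_2$, where $e_{1,2}=|p\mp\sqrt{p^2+h^2-1}|$. Let $W=\sqrt Q$ be the branch in the upper half-plane with $W\simeq z^2$ at infinity. Similarly, let $W_0=2z(m+x)$, so that $W_0^2=4z^2(x^2-1)$ and $W_0\simeq z^2$. From (\ref{mx}) one finds
\eq{b_+\kappa^{-1}=2z\sh\delta+W_0,\qquad b_-\kappa=2z\sh\delta-W_0,\qquad W_0^2\ch^2\omega-W^2\sh^2\omega=-b_+b_- .\label{ids}}
With $Y_1=b_-U_1-2z\beta V_1$ and $Y_2=b_+V_2-2z\beta U_2$, inserting (\ref{ids}) into (\ref{RH}) gives
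\eq{b_-\,(Y_2\pm WU_2)=-(W_0\ch\omega\pm W\sh\omega)\,(Y_1\pm WV_1).\label{scalar}}

Multiplying these two equations shows that $(Y_1^2-QV_1^2)/b_-$ equals $-(Y_2^2-QU_2^2)/b_+$ on the imaginary axis. The first expression is $b_-U_1^2-4z\beta U_1V_1+b_+V_1^2$, which is holomorphic and bounded in the left half-plane. The second has the same properties on the right. By Liouville's theorem,
\eq{Y_1^2-QV_1^2=-Cb_-,\qquad Y_2^2-QU_2^2=Cb_+\label{pell}}
with a constant $C$. It is non-zero, since $Q$ has simple zeros and cannot equal $(Y_1/V_1)^2$. It is positive, since $Q<0<b_+$ on $(e_1,e_2)$.

\section{Single-particle spectrum}

The zeros of $b_\pm$ are real. By (\ref{pell}), we can therefore define a holomorphic function $G$ in each of the two upper quadrants by
\eq{\ee^{\pm G}=\frac{Y_1\pm WV_1}{\sqrt{-Cb_-}}\quad\text{(left)},\qquad \ee^{\pm G}=\frac{Y_2\pm WU_2}{\sqrt{Cb_+}}\quad\text{(right)}.}
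It is bounded at infinity. On the axis $z=iy$ one has $x=iX$ with $X=(y^2+h^2-1)/(2y)$. For a suitable choice of the roots and logarithms, (\ref{scalar}) says that $G_{\rm right}-G_{\rm left}=\eta$, with the real function
\eq{\thf\eta=\thf\omega\,\sqrt{\frac{X^2+p^2}{X^2+1}},\qquad\text{i.e.}\qquad\ch\eta=\sqrt{\frac{X^2+1}{X^2+\ch^2\delta}}\;\ch\omega .\label{eta}}
The last square root is the transmission amplitude of the bond, continued to imaginary energy. At $X=0$ it equals $s$, and (\ref{eta}) becomes (\ref{EPrel}).

On the real axis $z=E$ there are three regions.

(i) For $|E|>e_2$, $\ee^G$ is real and non-zero. Thus $\mathrm{Im}\,G$ is a multiple of $\pi$, and it is the same on both sides because $\eta$ is real. We normalize it to zero.

(ii) For $e_1<|E|<e_2$, $W$ is imaginary and $|\ee^G|=1$. Hence $G/W$ is real.

(iii) For $|E|<e_1$, $W$ is negative, and $\mathrm{Im}\,G$ is constant except at the zeros of the roots. Now $-b_-(z)=b_+(-z)$, and the larger zero of $b_+$ is $z_0=\sqrt{h^2+\sh^2\delta}-\ch\delta$. If $h<1$, then $z_0<0$, and $\mathrm{Im}\,G=n\pi$ throughout, with an integer $n$. If $h>1$, then $0<z_0<e_1$. At $z_0$ one has $Y_2=-2z_0\beta U_2$ and $W=-2z_0|\beta|$, so the sign of $\delta$ decides which factor $Y_2\pm WU_2$ carries the simple zero required by (\ref{pell}). This gives $\ee^G\sim(z-z_0)^{-(\sgn\delta)/2}$, and in the same way $\ee^G\sim(z+z_0)^{(\sgn\delta)/2}$ on the left. Hence $\mathrm{Im}\,G=n\pi$ for $z_0<|E|<e_1$ and $\mathrm{Im}\,G=n\pi-\frac\pi2\sgn\delta$ for $|E|<z_0$.

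We now integrate $G/W=O(z^{-2})$ around both quadrants and take the imaginary part of the sum. Cauchy's theorem gives
\eq{\int_0^\infty\frac{\eta\,\dd y}{|W(iy)|}=\int_{-e_1}^{e_1}\frac{\mathrm{Im}\,G\;\dd E}{|W(E)|}.}
We change to the variable $X$ on the left and $|x|$ on the right, and define
\eq{\Phi=\int_{X_0}^\infty\frac{\eta(X)\,\dd X}{\sqrt{(X^2+p^2)(X^2+1-h^2)}},\qquad J(c)=\int_c^\infty\frac{\dd x}{\sqrt{(x^2-p^2)(x^2+h^2-1)}},\label{PhiJ}}
where $X_0=\sqrt{\max(0,h^2-1)}$. Since $|x(z_0)|=\ch\delta$, the condition becomes, with an integer $l$,
\eq{\boxed{\;\Phi=\begin{cases}\pi l\,J(p),&h<1,\\[2pt] \pi(l+1)\,J(p)-\frac\pi2J(\ch\delta),&h>1,\ t\le1,\\[2pt] \pi l\,J(p)+\frac\pi2J(\ch\delta),&h>1,\ t\ge1.\end{cases}\;}\label{quant}}

It remains to count the solutions and to remove the assumption (\ref{range}). For this we write
\eq{\frac{\Phi}{\thf\omega}=\int_{X_0}^\infty\frac{\dd X}{\sqrt{(X^2+1)(X^2+1-h^2)}}\int_0^1\frac{\dd w}{1-\zeta w^2},\qquad\zeta=\frac{(X^2+\ch^2\delta)\thf^2\omega-\sh^2\delta}{X^2+1},\label{Phi2}}
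where $\zeta=\thf^2\eta\le\thf^2\omega$. This defines $\Phi$ as a real-analytic function for all $t,\omega>0$, and shows that $\Phi/\thf\omega$ increases strictly with $\omega$. On the other hand,
\eq{J(p)=\int_0^\infty\frac{\dd w}{\sqrt{p^2\ch^2w+h^2-1}}\label{Jp}}
decreases with $\omega$. So does $J(p)-J(\ch\delta)$, which is the same integral restricted to $p\ch w<\ch\delta$. Finally, $J(\ch\delta)/\thf\omega$ decreases because $(x^2-p^2)\thf^2\omega=(x^2-\ch^2\delta)\thf^2\omega+\sh^2\delta$. For $l\ge0$, each right-hand side of (\ref{quant}) is a non-negative combination of $J(p)$, $J(p)-J(\ch\delta)$ and $J(\ch\delta)$. Dividing by $\thf\omega$, we see that there is at most one solution for each $l$.

At $t=1$ one has $p=1$ and $\eta=\omega$, and (\ref{quant}) reduces to (\ref{hom}). Solving (\ref{quant}) for $l$ gives a continuous function of $(t,\omega)$ in the range (\ref{range}), and we have shown that it is an integer at every level. Each level therefore keeps its label as $t$ varies, as long as it stays in this range. At the boundary of the range (\ref{Jp}) diverges, while $\Phi$ and $J(\ch\delta)$ remain finite. A level whose equation contains $J(p)$ can thus never leave.

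The only non-zero level not covered by this argument is $\omega_0$ for $h,t>1$. Its equation is analytic for all $t>1$, $\omega>0$, and it holds on some interval $1<t<t_1$. By continuity it holds at $t_1$, where therefore $\omega_0\ne\omega_1$. Then $d_0$ is a simple eigenvalue of $D$ and analytic near $t_1$, so the equation persists beyond $t_1$. It follows that it holds for all $t>1$.

This completes the solution. \emph{For all $t>0$ and $h\neq1$, the level $\omega_l$ is the unique positive solution of (\ref{quant}), with $l=0,1,\dots$ for $h>1$ and $l=1,2,\dots$ for $h<1$. In the latter case there is also $\omega_0=0$.} The solution is understood to lie in the range (\ref{range}) whenever $J(p)$ occurs.

One consequence is that in the ordered phase the entire spectrum is invariant under $t\to1/t$. In the disordered phase it is not.

As a check, consider $h\to0$ at fixed $t\ne1$. Then $p\to1$, $J(p)\simeq\ln(4/h)$ and $\Phi\simeq\frac\pi2[\omega-\ln\frac12(1+\ch\delta)]$, which gives
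\eq{d_1\simeq\frac{t\,h^2}{2(1+t)^2}.}
In perturbation theory, $\rho_+$ has weight $1$ at $E=t$ and weight $h^2/[2(1-t)^2]$ near $E=1$. The smaller eigenvalue of the resulting $2\times2$ matrix (\ref{cauchy}) has the same value.

\section{Entanglement entropy near the critical point}

We now fix $t\neq1$ and let $\mu=|1-h^2|^{1/2}\to0$. We parametrize $\omega$ by $u>0$ as in (\ref{EPrel}), so that $p=\thf u/\thf\omega$ and $\eta(0)=u$. From (\ref{eta}) one has $\eta\ge u$ and $\ch(\eta-u)\le\ch\eta/\ch u$, which gives $0\le\eta-u\le\min(X,|\delta|)$.

We split $\eta=u+(\eta-u)$ in (\ref{PhiJ}). The first part is a complete elliptic integral, and in the second one can set $\mu=0$ with an error $O(\mu)$ in $p\Phi$. Uniformly for $p\ge\sqrt\mu$, this gives
\eq{p\,\Phi=u\Lambda+\varphi(u)+O\big((1+u)\sqrt\mu\big),\quad pJ(p)=\frac\pi2+O(\mu),\quad pJ(\ch\delta)=\arcsin(sp)+O(\mu),\label{exp}}
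where $\Lambda=\ln(4/\mu)$ and
\eq{\varphi(u)=u\ln p+\int_0^\infty\frac{p\,(\eta-u)\,\dd X}{X\sqrt{X^2+p^2}},\qquad\varphi(0)=0 .\label{phi}}
The derivative of $\varphi$ is elementary. In Appendix A we show that $\varphi'=B_{\alpha-\pi/2}$, where
\eq{B_\gamma(u)=\frac{u\coth u\,\cos^2\alpha+\gamma\sin\alpha\cos\alpha}{\sh^2u+\cos^2\alpha}.\label{B}}
The derivative of $\arcsin(sp)$ is $|\sh\delta|/\sh^2\omega$, and including this term changes $\gamma$ to $\alpha$. Without the error terms, all three cases of (\ref{quant}) therefore read
\eq{u\Lambda+\int_0^uB_\gamma(u')\,\dd u'=\frac{\pi^2}2\,n,\qquad n=1,2,\dots,\qquad\gamma=\begin{cases}\alpha-\pi/2,&h<1,\\ \alpha,&h>1.\end{cases}\label{levels}}

Since $B_\gamma$ is bounded, the roots of (\ref{levels}) are at least of order $1/\Lambda\gg\sqrt\mu$, and (\ref{exp}) applies near them. The difference of the two sides of (\ref{quant}) then changes sign within $O((1+u)\sqrt\mu)$ of each root. By uniqueness, the true level lies there. Using (\ref{levels}) thus changes the entropy only by $O(\Lambda\sqrt\mu)$.

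The list (\ref{levels}) omits the zero mode for $h<1$ and the level $\omega_0$ for $h,t>1$. The latter tends to zero, since at any fixed $\omega>0$ the quantity (\ref{Phi2}) diverges while $J(\ch\delta)$ stays bounded. In either case the omitted level contributes $\ln2$. For the others, the Euler--Maclaurin formula gives $\sum_{n\geq1} F=\int_0^\infty F\,\dd n-F(0)/2+O(1/\Lambda)$. Hence
\eq{S=\frac{\ceff}6\ln\frac{16}{|1-h^2|}+\frac2{\pi^2}\int_0^\infty F(u)B_\gamma(u)\,\dd u-\frac{f(s)}2+n_0\ln2+o(1),\label{Sh}}
where $n_0=1$ if $h<1$ or $t>1$, and $n_0=0$ otherwise.

\section{Finite critical chain}

To pass to the finite chain, we separate the contributions of high and low energies to the constant. Such a localization is familiar from Toeplitz and Wiener--Hopf determinants \cite{BW}. In the variable $v=\ln E$, the operator (\ref{cauchy}) becomes the operator $K_\sigma$ with kernel $1/\ch\frac12(v-v')$ on $L^2(\sigma)$, where $\dd\sigma=t\,\dd\rho_\pm/E$. At intermediate energies $\sigma$ is close to $\dd\sigma_0=s\,\dd v/2\pi$.

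More precisely, consider a sequence of measures with $\|K_\sigma\|\le1$ and of intervals $[v_-,v_+]$ whose length diverges. Let $r(v)$ be the distance of $v$ from the complement of the interval. Suppose that

(a) $\sigma$ is supported within a bounded distance of $[v_-,v_+]$;

(b) $(\sigma-\sigma_0)([v,v'])=O(\ee^{-r(v)}+\ee^{-r(v')})$ uniformly for $v_-\le v<v'\le v_+$;

(c) in the coordinates $v-v_-$ and $v_+-v$, $\sigma$ converges vaguely to measures $\sigma'$ and $\sigma''$, respectively.

\noindent We show in Appendix B that then
\eq{\Tr f(K_\sigma)=a\,(v_+-v_-)+\mathcal B[\sigma']+\mathcal B[\sigma'']+o(1),\label{glue}}
where each end contribution $\mathcal B$ depends only on the corresponding limit measure.

We first apply this to the infinite chain with $h\downarrow1$. The Weyl function of $A_\pm$ is $m/(1\pm tm)$, so that on the band $h-1<E<h+1$
\eq{\dd\sigma_\pm=\frac{\sqrt{1-x^2}}{\ch\delta\mp x}\,\frac{\dd v}{2\pi},\qquad x=\frac12\Big(E-\frac{\mu^2}E\Big).}
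For $t>1$, $\sigma_+$ also has an atom above the band, at $x=\ch\delta$, while $\sigma_-$ has none there. The measure $\sigma_+$ satisfies (a)--(c) with $v_-=\ln\mu^2$ and $v_+=0$. Its upper end tends to that of $\sigma_+$ at $h=1$. The map $E\to\mu^2/E$ reverses the sign of $x$, so its lower end tends to the upper end of $\sigma_-$ at $h=1$. Calling the two end contributions $\mathcal B_\pm$ and comparing with (\ref{Sh}), we obtain
\eq{\mathcal B_++\mathcal B_-=a\ln16+\frac2{\pi^2}\int_0^\infty FB_\alpha\,\dd u-\frac{f(s)}2+n_0\ln2 .\label{UV}}
From here on, $n_0=1$ for $t>1$ and $n_0=0$ for $t<1$.

For the finite chain with $h=1$, the matrices $A_\pm$ have size $N=2L$. Their eigenvectors in the band have components $\sin[(N+1-n)(\frac\pi2-\lambda)]$, with
\eq{E=2\sin\lambda,\qquad N\lambda+\chi(\lambda)=\pi\Big(j+\frac12\Big),\qquad\chi(\lambda)=\arg(\ee^{i\lambda}\mp it).}
The squared first component is $\cos^2\chi$ and the squared norm is $(N+\chi')/2$. Since $\chi(0)=\mp\alpha/2$, the eigenvalues $0<E_j\le1$ and their masses are
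\eq{E_j=\frac\pi L\Big(j+\frac{\theta_\pm}2\Big)\big[1+O(E_j)\big],\qquad\sigma_j=\frac{s\,[1+O(E_j)]}{2\pi(j+\theta_\pm/2)},\qquad\theta_\pm=1\pm\frac\alpha\pi,\label{Ej}}
with $j=0,1,\dots$ Summing the masses gives (b) with $v_-=\ln(\pi/L)$ and $v_+=0$, and (a) is clear.

At the upper end, the spectral measures converge weakly to those of the semi-infinite matrices, so the contribution is again $\mathcal B_\pm$. At the lower end, (\ref{Ej}) shows that the limiting operator is the generalized Hilbert matrix
\eq{K_{jj'}=\frac s\pi\,\frac1{j+j'+\theta},\qquad\theta=\theta_\pm,\label{hilbert}}
which also occurs in the orthogonality catastrophe \cite{KOS}. Its end contribution is calculated in Appendix C. In terms of the digamma function $\psi$, it is
\eq{\mathcal B(\theta)=a\ln4+\frac1\pi\int_0^\infty\!F(\pi q)\,\mathrm{Re}\big[\psi(1+iq)-\psi(\tfrac12+iq)-\psi(\theta-\tfrac12+iq)\big]\dd q-\frac{f(s)}4,\label{IR}}
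plus $\ln2$ if $\theta<1/2$. This extra term occurs for $\theta_-$ when $t>1$.

Both $K_+$ and $K_-$ give the entropy, so $S=a\ln(L/\pi)+\mathcal B_\pm+\mathcal B(\theta_\pm)+o(1)$ for either sign. In the average of the two expressions, $\mathcal B_\pm$ enter only through the known sum (\ref{UV}). \emph{Thus (\ref{law}) holds for every $t\neq1$, with $\ceff$ given by (\ref{defa}) and}
\eq{\boxed{\;k(t)=\frac{\ceff}6\ln\frac{16}\pi+\frac1{\pi^2}\int_0^\infty F(u)\big[B_\alpha(u)+\Psi(u)\big]\dd u-\frac{f(s)}2+n_0\ln2,\;}\label{kt}}
where $\alpha=2\arctan t$, $B_\alpha$ is given in (\ref{B}), and
\eq{\Psi(u)=\mathrm{Re}\Big[\psi\Big(1+\frac{iu}\pi\Big)-\psi\Big(\frac12+\frac{iu}\pi\Big)-\frac12\psi\Big(\frac12+\frac{iu+\alpha}\pi\Big)-\frac12\psi\Big(\frac12+\frac{iu-\alpha}\pi\Big)\Big].}

The constant tends to $0$ for $t\to0$. For $t\to\infty$, where the two central spins are locked together, it tends to $\ln2$. As $t$ approaches $1$ from below or from above, $B_\alpha$ and the last term of $\Psi$ develop Lorentzian peaks at $u=0$. Each contributes $+\frac14\ln2$ or $-\frac14\ln2$, respectively, and together they cancel the last two terms of (\ref{kt}). Both limits are therefore
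\eq{k(1)=\frac1{12}\ln\frac{16}\pi+\frac{\Upsilon_1}4,\qquad\Upsilon_1=-\frac4{\pi^2}\int_0^\infty f\Big(\frac1{\ch u}\Big)\,\mathrm{Re}\,\psi\Big(\frac12+\frac{iu}\pi\Big)\dd u .}
Here $\Upsilon_1\approx0.495$ is the constant of Jin and Korepin \cite{JK}, and $k(1)$ is half the known value for the open XX chain with $4L$ sites \cite{FC}. Neither result was used in the derivation.

\section{Discussion}

The coefficient $\ceff$ depends only on the transmission at the Fermi level. The quantization condition (\ref{quant}) shows how all other energies enter the spectrum, and (\ref{Sh}) and (\ref{kt}) give their effect on the entropy. The constant also depends on the scattering phase $\alpha$, and it does not share the symmetry $t\to1/t$ of $\ceff$.

The Jacobi matrix of Section 2 is also the one-particle Hamiltonian of a half-filled hopping chain, whose entanglement levels are $\pm2\omega_l$. Hence (\ref{quant}) also solves the dimerized chain with a modified bond at the cut. Likewise, the XX chain with $4L$ sites and a central bond defect has twice the entropy (\ref{law}). R\'enyi entropies of index larger than one follow by replacing $f$ in (\ref{defa}), (\ref{Sh}) and (\ref{kt}) with the corresponding one-mode entropy, which has the required regularity.

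Two restrictions should be noted. The asymptotic formulae were derived at fixed $t$, and we do not claim uniformity of the remainders in $t$. Furthermore, reflection symmetry about the cut was used from the start, so field defects and asymmetric impurities are not covered. It would be interesting to see whether they lead to a similar condition, possibly on a curve of higher genus.

\appendix
\section*{APPENDIX A.}

Here we differentiate (\ref{phi}). With $w=\mathrm{arsh}(p/X)$ one has
\[\varphi=\lim_{X_1\to0}\Big[-\int_{X_1}^\infty\eta\,\partial_Xw\,\dd X-u\ln\frac2{X_1}\Big].\]
Differentiating and integrating by parts gives
\[\varphi'=\frac{up'}p+\lim_{X_1\to0}\Big[\int_{X_1}^\infty(\partial_X\eta\,\partial_uw-\partial_u\eta\,\partial_Xw)\,\dd X-\ln\frac2{X_1}\Big],\]
where the limit is locally uniform in $u>0$. From (\ref{EPrel}), (\ref{defp}) and (\ref{eta}),
\[p'=\frac{\sh^2\delta\ch\omega}{\sh^3\omega},\qquad\partial_u\eta=\thf u\coth\eta,\qquad\partial_X\eta=\frac{X\sh^2\delta\,\coth\eta}{(X^2+1)(X^2+\ch^2\delta)} .\]
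Because $p'\sh^2\delta\coth\omega=(1-p^2)(\ch^2\delta-p^2)$, a factor $X^2+p^2$ cancels in the integrand, which becomes
\[\frac1{X\sqrt{X^2+1}}-\frac{(1-p^2)\,X}{\sqrt{X^2+1}\,(X^2+\ch^2\delta)} .\]
The first term compensates the logarithm and the second is elementary. Thus
\[\varphi'(u)=\frac{u\coth u\,\sh^2\delta-\sh\delta\,\arctan(\sh\delta)}{\sh^2\omega}.\]
With $\sh\delta=\cot\alpha$ and $\sh^2\omega=(\sh^2u+\cos^2\alpha)/\sin^2\alpha$, this is $B_{\alpha-\pi/2}(u)$.

\section*{APPENDIX B.}

To prove (\ref{glue}), we introduce the unit vectors $\mathbf e_v(\tau)=\sqrt{2E}\,\ee^{-E\tau}$ in $L^2(0,\infty)$, where $E=\ee^v$. Their scalar products are $1/\ch\frac12(v-v')$. The operator $M_\sigma=\int|\mathbf e_v\rangle\langle\mathbf e_v|\,\dd\sigma$ therefore has the same non-zero spectrum as $K_\sigma$. With $g(d)=f(d)/d$,
\[\Tr f(K_\sigma)=\int\ell_\sigma\,\dd\sigma,\qquad\ell_\sigma(v)=\langle\mathbf e_v|g(M_\sigma)|\mathbf e_v\rangle,\]
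and $\ell_\sigma$ is the diagonal of the kernel of $f(K_\sigma)$. For $\sigma_0$, the operator $K_\sigma$ is a convolution with Fourier transform $s/\ch\pi q$. Its diagonal is a constant $\ell_0$ with $\ell_0\,\dd\sigma_0=a\,\dd v$.

The bound $\|K_\sigma\|\le1$ implies that the masses of unit intervals are uniformly bounded. Suppose first that $g=d^j$. Then $\ell_\sigma(v)$ is a $j$-fold integral over a closed chain of kernels starting at $v$. We replace $\sigma$ by $\sigma_0$ in one variable $v_i$ at a time. After the other integrations, the integrand and its $v_i$-derivative are bounded by $C^j\ee^{-|v_i-v|/2}$, because each of the two partial chains decays at least as $\ee^{-|v_i-v|/4}$. Here and below, $C$ denotes constants which are uniform along the sequence.

By (b), the distribution function of $\sigma-\sigma_0$, counted from $v$, is $O(\ee^{-r/2})$ for $|v_i-v|<r/2$, where $r=r(v)$. Elsewhere it is $O(1+|v_i-v|)$. An integration by parts then gives $|\ell_\sigma-\ell_0|\le C^j\ee^{-r/5}$.

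The actual function $g$ is smooth on $(0,1]$ and behaves as $d\ln d$ at zero. The periodic function $y\mapsto g(\sin^2y)$ thus has a finite H\"older norm $\|g\|$ in $C^{1,1/2}$. By Jackson's theorem, a polynomial of degree $n$ approximates $g$ on $[0,1]$ to within $C\|g\|n^{-3/2}$. Being bounded on $[0,1]$, this polynomial has coefficients of size at most $C^n\|g\|$. Choosing $n$ as a small multiple of $r$ gives
\[|\ell_\sigma(v)-\ell_0|\le C\,\|g\|\,(1+r)^{-3/2}.\]

Together with (b), this shows that the region $r>R$ contributes $a(v_+-v_--2R)+O(R^{-1/2})$ to the trace. In the two end regions, (c) implies that $\ell_\sigma$ converges uniformly, first for polynomials and then for $g$. Taking the limit along the sequence, and then $R\to\infty$ avoiding atoms, we obtain (\ref{glue}) with
\[\mathcal B[\sigma']=\lim_{R\to\infty}\Big[\int_{v<R}\ell_{\sigma'}\,\dd\sigma'-aR\Big].\]
The same estimates show that this limit exists, is linear in $g$, and is bounded by $C\|g\|$.

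\section*{APPENDIX C.}

For the matrix (\ref{hilbert}), the last formula reads $\mathcal B(\theta)=\lim_{n\to\infty}[\sum_{j\le n}f(K)_{jj}-a\ln n]$. We use the following known diagonalization \cite{Ros,KS}. For $\theta>0$, define the continuous dual Hahn polynomials $y_j(q)$ by
\[\sum_{j\ge0}y_jz^j=(1-z)^{-1/2+iq}\,{}_2F_1\big(\tfrac12+iq,\theta-\tfrac12+iq;\theta;z\big).\]
They satisfy
\[I_j-I_{j-1}=-(q^2+\tfrac14)\,y_j,\qquad I_j=(j+1)(j+\theta)(y_{j+1}-y_j),\qquad I_{-1}=0 .\]
For $q>0$ they are generalized eigenvectors of the matrix $1/(j+j'+\theta)$, with eigenvalue $\pi/\ch\pi q$ and spectral weight
\[\frac{\dd q}{2\pi|c(q)|^2},\qquad c(q)=\frac{\Gamma(\theta)\,\Gamma(2iq)}{\Gamma(\frac12+iq)^2\,\Gamma(\theta-\frac12+iq)} .\]
The only other spectrum is a simple eigenvalue $\pi/\sin\pi\theta$, present if $\theta<1/2$. For $\theta=\theta_-$ it gives the eigenvalue $1$ of (\ref{hilbert}), and thus the extra term $\ln2$.

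Applying Darboux's method at $z=1$, and then summing the recursion, one finds
\[y_n=n^{-1/2}\big[Z+O(n^{-7/8})\big],\qquad I_n=n^{1/2}\big(\dot Z-\tfrac12Z\big)+O(1),\qquad Z=c(q)n^{iq}+c(-q)n^{-iq},\]
where the dot denotes $\dd/\dd\ln n$. These estimates are locally uniform in the strip $|\mathrm{Im}\,q|<1/8$. This includes $q=0$ by the maximum principle, since the poles in $Z$ cancel. The recursion also gives the Christoffel--Darboux identity
\[(q'^2-q^2)\sum_{j\le n}y_j(q)y_j(q')=I_n(q)y_n(q')-I_n(q')y_n(q).\]
Cauchy's estimates allow us to take $q'\to q$ in the asymptotic form. With $\vartheta=\arg c(q)$, the result is
\[\frac1{2\pi|c|^2}\sum_{j\le n}y_j^2=\frac1\pi\Big[\ln n+\vartheta'(q)+\frac{\sin(2q\ln n+2\vartheta)}{2q}\Big]+o(1),\]
uniformly for bounded $q>0$.

Suppose first that $f$ is smoothly cut off for $d<\epsilon$, so that $F(\pi q)$ has compact support, and integrate against this function. The first term gives $a\ln n$. Since $\theta\ne1/2$ for $t\ne1$, one has $2\vartheta(0^+)=\pm\pi$, and the third term tends to $-f(s)/4$ by Dirichlet's formula. For the second, the duplication formula gives
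\[\vartheta'(q)=\ln4+\mathrm{Re}\big[\psi(1+iq)-\psi(\tfrac12+iq)-\psi(\theta-\tfrac12+iq)\big].\]
This is (\ref{IR}) for the cut-off function. The part of $g$ that was removed has norm $O(\epsilon^{1/4}|\ln\epsilon|)$, so the bound of Appendix B allows the limit $\epsilon\to0$.

\end{document}
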